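\documentclass[letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Srm}{\mathrm{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vW}{\vec{\mathcal{W}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
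\DeclareMathOperator{\noeth}{noeth}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\colim}{colim}

\title{Smashing subcategories for representation-finite algebras and products of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the thick, localizing, and smashing subcategories of a compactly generated triangulated category with a noetherian universal coefficient theorem. This applies to the derived category of every representation-finite algebra and of every product of a Dynkin quiver with an acyclic quiver. The smashing subcategories are always determined by finitely generated modules, but need not be generated by compact objects. In particular, the telescope conjecture fails for a product of two Dynkin quivers and for a Nakayama algebra. We deduce a converse to the telescope theorem of Antieau and Stevenson.

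\paragraph{Mathematics Subject Classification 2020}
Primary: 16E35, 18G80. Secondary: 16G20, 16G60.
\end{abstract}

\section{Introduction}

A localizing subcategory of a compactly generated triangulated category $\T$ is \emph{smashing} if its inclusion has a right adjoint which preserves coproducts. Any set of compact objects generates such a subcategory, and the \emph{telescope conjecture} for $\T$ says that there are no others. When it holds, the smashing subcategories are controlled by finite data. When it fails, one would still like to know what they are.

The conjecture goes back to Bousfield and Ravenel, and for spectra it was disproved by Burklund, Hahn, Levy, and Schlank~\cite{BHLS}. In algebra it was proved by Neeman~\cite{Neeman} for commutative noetherian rings, and by Krause and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{KS} for hereditary rings. The latter result builds on Br\"uning's description~\cite{Bruning} of the localizing subcategories in the hereditary case by \emph{wide} subcategories of modules, that is, full subcategories closed under kernels, cokernels, and extensions. Keller~\cite{Keller} found a non-noetherian counterexample, and Frolov~\cite{Frolov} has recently given a smooth and proper one.

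Antieau and Stevenson~\cite{AS} considered $\D(RC)$ for a commutative noetherian ring $R$ and a small category $C$. They reduced the classification of localizing subcategories to the case of a field, and they proved the telescope conjecture when $C$ is a Dynkin quiver. Hrbek and Sabatini~\cite{HS} extended the latter to all finite quivers when $R$ is artinian. In these results the fibres are hereditary. The reduction leaves open what happens over a field once $C$ has relations, and that is the subject of this paper.

We work with a homological functor $h\colon\T\to\M$ to a locally noetherian category whose values have injective dimension at most one; see Definition~\ref{def:one}. Such a functor exists for the derived category of any representation-finite algebra, and for $\D(kQ\otimes kQ')$ when $Q$ is Dynkin and $Q'$ is acyclic. The category $\M$ usually has infinite global dimension. Its objects of the form $hX$ are called \emph{realizable}, and a subcategory of $\M$ is \emph{stable} if it is invariant under the shift. The homologies of the objects of a localizing subcategory do not in general form a wide subcategory, but we will see that the images of its morphisms do.

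\begin{theorem*}[\ref{thm:thick}, \ref{thm:main}]
Let $h\colon \T\to\M$ be a homology theory of dimension one. There are order preserving bijections between
\begin{enumerate}
\item the localizing subcategories of $\T$, and the stable wide subcategories $\C\subseteq\M$ closed under coproducts in which every object embeds in a realizable object of $\C$;
\item the smashing subcategories of $\T$, and the stable wide subcategories $\W$ of noetherian objects in which every object $W$ has a monomorphism $W\to W'$, with $W'\in\W$, that factors through a realizable noetherian object.
\end{enumerate}
A smashing subcategory is generated by compact objects if and only if one can always take $W'$ itself to be realizable.
\end{theorem*}

Thus the finiteness predicted by the telescope conjecture does hold here, but in $\M$ rather than in $\T$. The two conditions on $W'$ are different, even for very simple categories. Write $A_n$ for the linearly ordered set with $n$ elements.

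\begin{theorem*}[\ref{thm:ladder}, \ref{cor:nakayama}]
Let $k$ be a field. The derived category of representations of the poset $A_2\times A_{12}$ over $k$ has a non-zero smashing subcategory containing no non-zero compact object. The same is true for the Nakayama algebra $kA_{24}/\rad^3$.
\end{theorem*}

We know of no earlier counterexample of finite representation type. Because one factor is $A_2$, the example can be found almost everywhere. This shows that the commutativity of $R$ in \cite{AS} is far from a technical convenience.

\begin{theorem*}[\ref{thm:converse}, \ref{cor:pairs}]
Let $k$ be an algebraically closed field and $A$ a finite dimensional $k$-algebra. If the telescope conjecture holds for $\D(A\otimes kQ)$ for every Dynkin quiver $Q$, then $A$ is Morita equivalent to a product of local algebras. Moreover, the conjecture fails for $\D(kQ\otimes kQ')$ for all but finitely many pairs of connected acyclic quivers with at least two vertices.
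\end{theorem*}

The homological algebra of Section~\ref{sec:prelim} is standard. Universal coefficient theorems with values in categories of infinite global dimension were studied systematically by Dell'Ambrogio, Stevenson, and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{DSS}, and our set-up is modelled on theirs. As in the hereditary case, the classification is by wide subcategories, and we do not attempt to list these. Nor do we address \cite[Question~6.1]{AS}, which assumes the telescope conjecture over the residue fields. Our examples show how restrictive that assumption is.

\section{Preliminaries on homology theories}\label{sec:prelim}

Throughout, $\T$ is a compactly generated triangulated category and $\M$ is a locally noetherian Grothendieck category with an autoequivalence $M\mapsto M(1)$. We write $\noeth\M$ for the noetherian objects. Filtered colimits of injectives in $\M$ are injective, so $\Ext^i(N,-)$ commutes with filtered colimits for $N\in\noeth\M$.

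If $H$ is a coproduct preserving homological functor from $\T$ to $\M$, then
\begin{equation}\label{eq:colim}
HX\cong\colim_{Z\to X}HZ,
\end{equation}
a filtered colimit over the maps from compact objects to $X$; see \cite[Section~2]{Krause}. We will also use that a localizing subcategory $\Srm$ generated by a set of objects has a right adjoint to its inclusion, and is then smashing if and only if $\Srm^\perp$ is closed under coproducts \cite{KrauseLoc}.

\begin{definition}\label{def:one}
A \emph{homology theory of dimension one} is a coproduct preserving homological functor $h\colon\T\to\M$, with $h\Sigma X\cong hX(1)$ naturally, such that
\begin{itemize}
\item[(H1)] $hX=0$ implies $X=0$, and $hZ$ is noetherian when $Z$ is compact;
\item[(H2)] every injective of $\M$ is of the form $hJ$, where $\T(X,J)\to\Hom(hX,hJ)$ is bijective for all $X$;
\item[(H3)] $hX$ has injective dimension at most one for all $X$.
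\end{itemize}
A morphism $\phi$ of $\T$ is a \emph{ghost} if $h\phi=0$.
\end{definition}

The objects $J$ as in (H2) are closed under coproducts. Indeed, let $J=\coprod J_\alpha$, and let $J'$ represent $\Hom(h-,hJ)$, using Brown representability. The canonical map $J\to J'$ is bijective on maps from each compact $Z$, because $hZ$ is noetherian. So it is invertible. This argument does not use (H2) itself, so it suffices to check (H2) for indecomposable injectives.

\begin{lemma}\label{lem:uct}
Let $h$ be a homology theory of dimension one.
\begin{enumerate}
\item An object of $\M$ is realizable if and only if its injective dimension is at most one.
\item There are exact sequences
\[0\to\Ext^1(hX(1),hY)\to\T(X,Y)\to\Hom(hX,hY)\to0.\]
In particular, $h$ is full.
\item The composite of two ghosts is zero.
\item Any extension of $hX$ by $hY$ is isomorphic to $hU$ for some triangle $Y\to U\to X\to\Sigma Y$.
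\item An object $X$ is compact if and only if $hX$ is noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
Given an injective resolution $0\to M\to hJ^0\to hJ^1\to0$, lift the surjection to $\T$ and form a triangle
\[Y\to J^0\to J^1\to\Sigma Y.\]
Then $hY\cong M$, which proves (1). If also $hY'\cong M$, the resulting map $Y'\to J^0$ factors through $Y$, and $Y'\cong Y$ by (H1). So every object sits in such a triangle. Applying $\T(X,-)$ gives (2). A ghost with target $Y$ factors through $\Sigma^{-1}J^1$, and every ghost with target $\Sigma^{-1}J^1$ vanishes, which gives (3).

For (4), the extension is some $hU$ by (1). Lift the inclusion to $Y\to U$. Its cone has homology $hX$ and hence is isomorphic to $X$. Finally, if $hX$ is noetherian then $\T(X,-)$ preserves coproducts of objects $J$ as in (H2), and so all coproducts by the five lemma.
\end{proof}

\begin{remark}\label{rem:generator}
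Suppose that $G$ is a compact generator and the graded ring $\Lambda=\T^*(G,G)$ is right noetherian. Then $h=\T^*(G,-)$, with values in graded $\Lambda$-modules, satisfies (H1), and it satisfies (H2) by Brown representability. Only (H3) needs to be checked.
\end{remark}

Let us give our two main examples. Here $k$ is any field, tensor products are over $k$, and all quivers are finite.

\begin{proposition}\label{prop:product}
If $Q$ is Dynkin and $Q'$ is acyclic, then $\D(kQ\otimes kQ')$ has a homology theory of dimension one, with values in the graded modules over a finite dimensional algebra.
\end{proposition}
\begin{proof}
Let $G_0$ be the sum of the indecomposable $kQ$-modules and $\Lambda_0=\Ext^*_{kQ}(G_0,G_0)$. Take $G=G_0\otimes kQ'$, so that $\Lambda=\Lambda_0\otimes kQ'$. Every object of $\D(kQ)$ is a coproduct of shifts of summands of $G_0$, so $hX$ is projective over $\Lambda_0$. It is then injective over $\Lambda_0$, as $\Lambda_0$ is self-injective by Serre duality.

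Now a representation $N$ of $Q'$ has a standard coresolution of length one by representations coinduced from its values at the vertices. When these values are injective $\Lambda_0$-modules, this is an injective resolution.
\end{proof}

\begin{proposition}\label{prop:repfinite}
If $A$ is a representation-finite $k$-algebra, then $\D(A)$ has a homology theory of dimension one for which the noetherian objects have finite length.
\end{proposition}
\begin{proof}
Let $M=\bigoplus M_\alpha$ be the sum of the indecomposable modules, let $M^\vee$ be its $k$-dual, and put $\Lambda=\Ext^*_A(M,M)$. Let $\M$ be the category of graded right $\Lambda$-modules which are unions of finite dimensional submodules. Define
\[hX=H^*(X\otimes^{\mathrm L}_AM^\vee),\]
whose graded dual is $\Hom^*(X,M)$. This is finite dimensional for perfect $X$, so it lies in $\M$ for all $X$ by \eqref{eq:colim}. As $A$ is a summand of a sum of copies of $M^\vee$, (H1) holds.

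The $hM_\alpha$ are the graded duals of the indecomposable projective left $\Lambda$-modules. Up to shift they are therefore the injective envelopes of the simple objects of $\M$, and $\Hom(hX,hM_\alpha)\cong\Hom(X,M_\alpha)$. This gives (H2).

For (H3), represent $X$ by a homotopically projective complex, with boundaries $B^n\subseteq X^n$. There is an exact sequence of complexes
\[0\to B\to X\to X/B\to0\]
in which $B$ and $X/B$ have zero differential. Every morphism $X\to\Sigma^nM$ is a chain map and so factors through $X/B$. Hence $0\to hX\to h(X/B)\to h\Sigma B\to0$ is exact. Every $A$-module is a direct sum of copies of the $M_\alpha$ \cite{RT}, so this is an injective resolution.
\end{proof}

\section{Generalities on thick and localizing subcategories}

From now on we fix a homology theory $h\colon\T\to\M$ of dimension one. For a thick subcategory $\Lrm\subseteq\T$, not necessarily closed under coproducts, put
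\[\C(\Lrm)=\{\,\operatorname{im}h\phi\mid \phi\text{ is a morphism of }\Lrm\,\}.\]
Since $h$ is full, $\C(\Lrm)$ consists of the objects which are both a subobject of an object of $h\Lrm$ and a quotient of an object of $h\Lrm$. By rotating triangles, it is also the class of kernels of the maps $h\phi$, and the class of their cokernels.

\begin{lemma}\label{lem:wide}
The subcategory $\C(\Lrm)$ is stable and wide.
\end{lemma}
\begin{proof}
Stability is clear. Let $u\colon M\to N$ be a map in $\C(\Lrm)$. Choose $hX\twoheadrightarrow M$ and $N\hookrightarrow hY$ with $X,Y\in\Lrm$, and write the composite as $h\phi$. Then $\ker u$ is a subobject of $M$ and a quotient of $\ker h\phi$. Similarly, $\operatorname{coker}u$ is a quotient of $N$ and a subobject of $\operatorname{coker}h\phi$. So both lie in $\C(\Lrm)$.

Next consider an extension $0\to M\to E\to N\to0$ with $M\subseteq hY$ and $N\subseteq hX$, where $X,Y\in\Lrm$. By (H3) the map $\Ext^1(hX,hY)\to\Ext^1(N,hY)$ is onto. So, by Lemma~\ref{lem:uct}(4), our extension embeds in an extension
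\[0\to hY\to hU\to hX\to0\]
with $U\in\Lrm$. In particular, the subobjects of objects of $h\Lrm$ are closed under extensions.

If $M$ and $N$ lie in $\C(\Lrm)$, then so do $hY/M$ and $hX/N$. Their extension $hU/E$ therefore embeds in an object of $h\Lrm$. Thus $E$ is the kernel of some $h\phi$ with $\phi$ in $\Lrm$.
\end{proof}

We say that a wide subcategory $\C$ has \emph{enough realizables} if each of its objects embeds in a realizable object of $\C$.

\begin{theorem}\label{thm:thick}
The assignments $\Lrm\mapsto\C(\Lrm)$ and $\C\mapsto h^{-1}\C$ are mutually inverse order preserving bijections
\[\{\text{thick subcategories of }\T\}\longleftrightarrow
\left\{\begin{array}{c}\text{stable wide subcategories of }\M\\ \text{with enough realizables}\end{array}\right\}.\]
The subcategory $\Lrm$ is localizing if and only if $\C(\Lrm)$ is closed under coproducts. It consists of compact objects if and only if $\C(\Lrm)\subseteq\noeth\M$.
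\end{theorem}
\begin{proof}
By construction $\C(\Lrm)$ has enough realizables. Conversely, if $\C$ is stable and wide, then $h^{-1}\C$ is thick by the long exact sequence, and $\C(h^{-1}\C)\subseteq\C$. If $\C$ has enough realizables, each of its objects is the kernel of a map between realizable objects of $\C$, so equality holds.

Now suppose that $hX\in\C(\Lrm)$. We must show that $X\in\Lrm$. Choose a triangle
\[X\to Y^0\to X^1\to\Sigma X\]
with $Y^0\in\Lrm$ and $hX\to hY^0$ injective. The last map is a ghost, and $hX^1\in\C(\Lrm)$ by Lemma~\ref{lem:wide}. Repeating the construction gives $X^1\to Y^1\to X^2\to\Sigma X^1$. The composite $\Sigma^{-2}X^2\to\Sigma^{-1}X^1\to X$ vanishes by Lemma~\ref{lem:uct}(3), so $X$ is a summand of its cone. By the octahedral axiom this cone is an extension of $Y^0$ and $\Sigma^{-1}Y^1$. Hence $X\in\Lrm$.

The last two statements hold because $h$ preserves coproducts and by Lemma~\ref{lem:uct}(5).
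\end{proof}

For a commutative noetherian ring $R$ and a small category $C$, \cite[Corollary~4.3]{AS} identifies the localizing subcategories of $\D(RC)$ with the families of localizing subcategories of the fibres $\D(k(p)C)$, for $p\in\Spec R$. So we obtain the following.

\begin{corollary}
Let $C=Q\times Q'$ be the product of the path categories of a Dynkin quiver and an acyclic quiver. Let $\M_p$ be the category attached to $k(p)C$ in Proposition~\ref{prop:product}. The localizing subcategories of $\D(RC)$ correspond bijectively to the families $(\C_p)_{p\in\Spec R}$, where $\C_p\subseteq\M_p$ is stable, wide, closed under coproducts, and has enough realizables.\qed
\end{corollary}

\section{Proof of the main theorem}

For a wide subcategory $\W\subseteq\noeth\M$, let $\vW$ consist of the objects of $\M$ which are the sum of their subobjects lying in $\W$. Such a sum is directed, and the noetherian objects of $\vW$ are those of $\W$. We recall a standard fact.

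\begin{lemma}\label{lem:ind}
The subcategory $\vW$ is wide and closed under coproducts. In particular, it is a Grothendieck category.
\end{lemma}
\begin{proof}
In a filtered system of objects of $\W$, the kernels of the maps out of a fixed term stabilize. So the colimit lies in $\vW$. Every morphism of $\vW$ is a filtered colimit of morphisms of $\W$, which gives closure under kernels and cokernels. For an extension of $N$ by $M$ we may assume that $N\in\W$, and then use that $\Ext^1(N,-)$ commutes with filtered colimits.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:smashing}
Let $\Srm$ be a localizing subcategory and put $\W=\C(\Srm)\cap\noeth\M$. Then $\Srm$ is smashing if and only if $\C(\Srm)=\vW$.
\end{proposition}
\begin{proof}
We always have $\vW\subseteq\C(\Srm)$. Suppose that $\Srm$ is smashing, with acyclization functor $\Gamma$, and let $\phi\colon X\to Y$ be a morphism of $\Srm$. Applying \eqref{eq:colim} to $h\Gamma$, we see that $\operatorname{im}h\phi$ is the sum of the images of the maps
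\[h\Gamma Z\to hZ\to hX\to hY\]
with $Z$ compact. Each of these images lies in $\C(\Srm)$, since $\Gamma Z$ and $Y$ lie in $\Srm$. Each is noetherian, being a subquotient of $hZ$. Thus $\operatorname{im}h\phi\in\vW$.

Conversely, suppose that $\C(\Srm)=\vW$. For each isomorphism class in $\W$, choose a morphism of $\Srm$ with that image. The sources and targets generate a localizing subcategory $\Srm'\subseteq\Srm$ with $\vW\subseteq\C(\Srm')$. So $\Srm'=\Srm$ by Theorem~\ref{thm:thick}, and $\Srm$ is generated by a set. We claim that
\[\Srm^\perp=\{\,Y\mid\Hom(W,hY)=0=\Ext^1(W,hY)\text{ for all }W\in\W\,\}.\]
The right hand side is closed under coproducts, so this will finish the proof.

By Lemma~\ref{lem:uct}(2), $Y\in\Srm^\perp$ if and only if $\Hom(hX,hY)$ and $\Ext^1(hX,hY)$ vanish for all $X\in\Srm$. The vanishing of $\Hom(-,hY)$ passes to quotients. By (H3) the vanishing of $\Ext^1(-,hY)$ passes to subobjects. This proves one containment. For the other, every object of $\vW$ is a transfinite extension of objects of $\W$, so Eklof's lemma applies.
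\end{proof}

It remains to express the existence of enough realizables in $\vW$ in terms of $\W$.

\begin{definition}
A morphism of $\noeth\M$ is \emph{null} if it factors through a realizable noetherian object. A stable wide subcategory $\W\subseteq\noeth\M$ is \emph{admissible} if every $W\in\W$ has a null monomorphism $W\to W'$ with $W'\in\W$.
\end{definition}

\begin{lemma}\label{lem:admissible}
A stable wide subcategory $\W\subseteq\noeth\M$ is admissible if and only if $\vW$ has enough realizables.
\end{lemma}
\begin{proof}
Suppose that $W\subseteq hX$ with $W\in\W$ and $hX\in\vW$. By \eqref{eq:colim} the inclusion factors through $hZ$ for some compact $Z$. The image of $hZ$ is noetherian, so it is contained in a subobject $W'\in\W$. Then $W\to hZ\to W'$ is a null monomorphism.

Conversely, let $\W$ be admissible. Since $\vW$ has enough injectives, it suffices to show that an injective object $I$ of $\vW$ is realizable. If $W\subseteq I$ lies in $\W$, the inclusion extends along a null monomorphism $W\to W'$, and so factors through a realizable object. It therefore induces zero on $\Ext^2_\M(N,-)$. For $N$ noetherian it follows that
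\[\Ext^2_\M(N,I)=\colim_{W\subseteq I}\Ext^2_\M(N,W)=0.\]
By Baer's criterion $I$ has injective dimension at most one in $\M$.
\end{proof}

\begin{theorem}\label{thm:main}
The assignments $\Srm\mapsto\C(\Srm)\cap\noeth\M$ and $\W\mapsto h^{-1}\vW$ are mutually inverse order preserving bijections
\[\{\text{smashing subcategories of }\T\}\longleftrightarrow\{\text{admissible subcategories of }\noeth\M\}.\]
The compact objects of $h^{-1}\vW$ correspond to the realizable objects of $\W$. They generate $h^{-1}\vW$ if and only if $\W$ has enough realizables.
\end{theorem}
\begin{proof}
The bijection follows from Theorem~\ref{thm:thick}, Proposition~\ref{prop:smashing}, and Lemmas~\ref{lem:ind} and~\ref{lem:admissible}. The description of the compact objects is Lemma~\ref{lem:uct}(5).

Let $\Lrm$ be a thick subcategory of compact objects. Then $\C(\Lrm)$ has enough realizables, so it is admissible. A smashing subcategory contains $\Lrm$ if and only if its admissible subcategory contains $\C(\Lrm)$. Hence $\C(\Lrm)$ corresponds to the localizing subcategory generated by $\Lrm$. By Theorem~\ref{thm:thick}, the $\C(\Lrm)$ are exactly the stable wide subcategories of $\noeth\M$ with enough realizables.
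\end{proof}

\begin{remark}
If $\M$ is hereditary then everything is realizable. We recover Br\"uning's classification, together with a short proof of the theorem of Krause and \v{S}\v{t}ov\'{\i}\v{c}ek for noetherian rings.
\end{remark}

In our examples $\noeth\M$ is a length category. A \emph{semibrick} is a set $\B$ of objects whose endomorphism rings are division rings and between which there are no other non-zero maps. By Ringel~\cite{Ringel}, the extension closure $\Filt\B$ is wide with simple objects $\B$, and every wide subcategory of a length category arises in this way.

\begin{corollary}\label{cor:bricks}
Suppose that $\noeth\M$ is a length category. The smashing subcategories of $\T$ correspond bijectively to the stable semibricks $\B$ in which each $B\in\B$ has a non-zero null map to an object of $\Filt\B$. Such a subcategory is generated by compact objects if and only if each $B\in\B$ embeds in a realizable object of $\Filt\B$.
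\end{corollary}
\begin{proof}
We must check that both conditions pass to extensions. Let $E$ be an extension of $N$ by $M$. Let $M\to F\to M'$ and $N\to F'\to N'$ be factorizations of monomorphisms of $\Filt\B$ through realizable noetherian objects. As $F$ has injective dimension at most one, the image of the class of $E$ in $\Ext^1(N,F)$ is the restriction of some $\xi\in\Ext^1(N',F)$.

Let $E''$ be the pullback of $\xi$ to $F'$, and let $E'$ be its pushout to $M'$. Then $E''$ is realizable, $E'\in\Filt\B$, and the induced composite $E\to E''\to E'$ is a monomorphism. If $F=M'$ and $F'=N'$, then $E'=E''$.
\end{proof}

\begin{example}\label{ex:A2}
The indecomposables of $\D^b(kA_2)$ form a chain $\cdots\to G_i\to G_{i+1}\to\cdots$ with $\Sigma G_i=G_{i+3}$. There are no other maps between distinct objects. So for $\D(kA_2\otimes kQ')$, the category $\M$ of Proposition~\ref{prop:product} is the category of complexes of $kQ'$-modules, and the shift $(1)$ is $[3]$. The functor $h$ sends a morphism of complexes to its long exact cohomology sequence. The realizable objects are exactly the acyclic complexes, since the proof of Proposition~\ref{prop:product} applies to any of them.

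When $Q'$ is a point, there are five semibricks as in Corollary~\ref{cor:bricks}. They are the empty one, the set of all simple complexes, and the three $[3]$-orbits of complexes $k\xrightarrow{1}k$. These match the five noncrossing partitions of $\{1,2,3\}$.
\end{example}

\section{Products of Dynkin quivers}

We now construct an admissible subcategory with no non-zero realizable object. By Example~\ref{ex:A2} we are working with complexes of representations of $1\to2\to\cdots\to12$ over a field $k$. Write $[a,b]$ for the interval representation supported on $a,\dots,b$. The spaces of maps and extensions between intervals have dimension at most one, and
\begin{equation}\label{eq:intervals}
\begin{aligned}
\Hom([a,b],[c,d])\neq0&\iff c\le a\le d\le b,\\
\Ext^1([a,b],[c,d])\neq0&\iff a<c\le b+1\le d.
\end{aligned}
\end{equation}
Put $S=[8,8]$ and
\begin{gather*}
U_0=[7,7],\qquad U_1=[6,6],\qquad U_2=[5,5],\qquad U_5=[1,2],\\
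U_3=[4,4]\oplus[9,12]\oplus[10,11],\qquad U_4=[3,3]\oplus[9,9]\oplus[2,10].
\end{gather*}
By \eqref{eq:intervals}, the only non-zero maps between distinct members of these eleven intervals are
\begin{equation}\label{eq:homs}
[9,12]\to[9,9],\quad [9,12]\to[2,10],\quad [10,11]\to[2,10],\quad [2,10]\to[1,2].
\end{equation}
Each of these goes from a summand of some $U_i$ to a summand of $U_{i+1}$.

Define $W^6=U_5$, and define $W^0,\dots,W^5$ by extensions
\begin{align*}
&0\to S\to W^0\to U_0\to0,\\
&0\to U_{i-1}\to W^i\to U_i\to0&&(i=1,2,3),\\
&0\to U_{i-1}\to W^i\to U_i\oplus S\to0&&(i=4,5).
\end{align*}
We choose the classes to have a non-zero component in every group $\Ext^1$ between summands which is non-zero. Write $S_j$ for the copy of $S$ in degree $j$, and $X\rightsquigarrow Y$ for a component in $\Ext^1(X,Y)$. By \eqref{eq:intervals} the components are
\begin{equation}\label{eq:tree}
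\begin{gathered}
{}[1,2]\rightsquigarrow[3,3]\rightsquigarrow[4,4]\rightsquigarrow[5,5]\rightsquigarrow[6,6]\rightsquigarrow[7,7]\rightsquigarrow S_0,\\
[1,2]\rightsquigarrow[2,10],\qquad [2,10]\rightsquigarrow[9,12],\qquad S_4\rightsquigarrow[9,12],\\
[2,10]\rightsquigarrow[10,11],\qquad S_5\rightsquigarrow[9,9]\rightsquigarrow[10,11].
\end{gathered}
\end{equation}
They form a tree with the three leaves $S_0$, $S_4$, and $S_5$.

The composites $W^i\twoheadrightarrow U_i\hookrightarrow W^{i+1}$ make $W$ into a complex. Its cohomology is $S$ in degrees $0$, $4$, and $5$, and is zero otherwise. What matters is that these degrees represent every residue modulo $3$ without being consecutive.

\begin{lemma}\label{lem:brick}
In the category of complexes, $\End(W)=k$ and $\Hom(W,W[3n])=0$ for $n\neq0$.
\end{lemma}
\begin{proof}
Let $D_i(U)$ be the complex $U\xrightarrow{1}U$ in degrees $i$ and $i+1$. Truncation filters $W$ with thirteen subquotients. These are $S$, $S[-4]$, $S[-5]$, and the $D_i(U)$ for $U$ an indecomposable summand of $U_i$. We claim that they and their shifts by multiples of $3$ form a semibrick.

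There are no maps in either direction between $S$ and the other intervals, and $0,4,5$ are distinct modulo $3$. So we need only consider a non-zero map $D_i(U)\to D_j(U')[3n]$, with $U'$ a summand of $U_j$. It forces $\Hom(U,U')\neq0$ and $j-3n\in\{i,i-1\}$. If $U\neq U'$, then $j=i+1$ by \eqref{eq:homs}, which is impossible. So $U=U'$, $j=i$, and $n=0$. This proves the claim, and with it the second assertion.

An endomorphism $\phi$ of $W$ preserves the truncations and acts by a scalar on each of the thirteen subquotients. It acts diagonally on $U_i\oplus S$, as there are no maps between distinct summands. Since $\phi^i$ is an endomorphism of the extension defining $W^i$, the scalars at the two ends of each arrow in \eqref{eq:tree} agree. So they all equal one scalar $\lambda$. Then $\phi-\lambda$ strictly lowers the filtration, and it vanishes because there are no maps between distinct subquotients.
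\end{proof}

Thus $\W=\Filt\{W[3n]\mid n\in\mathbb Z\}$ is a stable wide subcategory.

\begin{lemma}\label{lem:null}
The subcategory $\W$ is admissible.
\end{lemma}
\begin{proof}
As $kA_{12}$ is hereditary, $W\cong S\oplus S[-4]\oplus S[-5]$ in $\D^b(kA_{12})$. So $W[1]$ is a summand there of $V=W[6]\oplus W[-3]\oplus W$. Choose a split epimorphism $\delta\colon V\to W[1]$ in the derived category.

We claim that $\delta$ is the connecting map of an exact sequence of complexes
\[0\to W\to W'\to V\to0.\]
Choose a surjective quasi-isomorphism $P\to V$ from a bounded complex of finitely generated projectives. Its kernel $K$ is a bounded acyclic complex of projectives, and hence a projective object in the category of complexes. The map $\delta$ is represented by a chain map $P\to W[1]$, which defines an extension of $P$ by $W$. This extension splits over $K$, so it is pulled back from $V$, as claimed.

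Now $W'\in\W$, and $W\to W'$ vanishes in the derived category since $\delta$ is a split epimorphism. So it factors up to homotopy through a bounded acyclic complex. A null-homotopic map factors through a contractible complex, so $W\to W'$ is null. Corollary~\ref{cor:bricks} applies.
\end{proof}

\begin{lemma}\label{lem:noacyclic}
No non-zero complex in $\W$ is acyclic.
\end{lemma}
\begin{proof}
Let $X\neq0$ be filtered by complexes $W[-3n]$, and let $m$ be the smallest $n$ which occurs. The factor $W[-3n]$ has cohomology in degrees $3n$, $3n+4$, and $3n+5$. So no factor has cohomology in degree $3m-1$ or $3m+1$. The long exact sequences show that $H^{3m}X$ is filtered by the modules $H^{3m}$ of the factors, at least one of which is $S$.
\end{proof}

Theorem~\ref{thm:main} now gives the following.

\begin{theorem}\label{thm:ladder}
For any field $k$, the subcategory $h^{-1}\vW$ of $\D(kA_2\otimes kA_{12})$ is smashing and non-zero, and it contains no non-zero compact object.\qed
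\end{theorem}

The same mechanism can be seen in a much smaller algebra, where multiplicities take the place of the gap in the degrees.

\begin{example}
Let $A$ have vertices $0,1,2$, arrows $a,b\colon0\to1$ and $c\colon1\to2$, three arrows $0\to2$, and the single relation $ca=0$. It has dimension ten, and $\rad P_0=S_1\oplus P_1\oplus S_2^3$. Apply Remark~\ref{rem:generator} to $G=S_0\oplus S_1\oplus P_1\oplus S_2$.

For $E$ supported on the vertices $1$ and $2$ we have $\Ext^*(E,S_0)=0$ and $\Ext^*(S_0,E)=\Ext^{*-1}(\rad P_0,E)$. So a graded $\Lambda$-module consists of a complex of vector spaces $K$, spaces $V^n$, and for each $n$ five arbitrary maps to $V^n$: one from $K^{3n}$, one from $K^{3n+1}$, and three from $K^{3n+2}$. Modules with $V=0$ and $K$ acyclic are injective, and the injectives cogenerated by $V$ have acyclic $K$. Hence any module with acyclic $K$ has injective dimension at most one. Every $hX$ has acyclic $K$, so (H3) holds, and these are exactly the realizable modules.

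Let $W$ have $(K^0,K^1,K^2)=(k,k,k^3)$ with zero differential and $V^0=k$, the five maps being the coordinate functions. Its shifts form a semibrick. Take the sum of $W$ with sufficiently many shifts of $W$, and give it a differential $\delta$ mapping the $K$-part of the new summands onto that of $W$. This is an extension $W'$ in which $W$ is a submodule. The submodule of $W'$ spanned by $W$, the spaces $V^n$, and a complement to $\ker\delta$ is realizable. So $W\to W'$ is null.

On the other hand, a module filtered by $\ell>0$ shifts of $W$ has $K$ of total dimension $\ell$, $\ell$, and $3\ell$ in the three residue classes of degrees. As $3\ell>2\ell$, it is not acyclic. Thus $\D(A)$ also has a non-zero smashing subcategory with no non-zero compact object.
\end{example}

\section{The limits of telescopy}

We finish by transporting Theorem~\ref{thm:ladder} to other categories. Let $\A$ and $\B$ be small dg categories over $k$. Say that $\A$ \emph{dominates} $\B$ if there are a thick subcategory $\K\subseteq\Perf\A$ and quasi-functors
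\[\Perf\B\xrightarrow{F}\K\xrightarrow{G}\Perf\B\]
whose composite is an equivalence. If $\A$ dominates $\B$ and $\A'$ dominates $\B'$, then $\A\otimes\A'$ dominates $\B\otimes\B'$.

\begin{lemma}\label{lem:dominate}
If $\A$ dominates $\B$ and the telescope conjecture holds for $\D(\A)$, then it holds for $\D(\B)$.
\end{lemma}
\begin{proof}
Extend $F$ and $G$ to the derived categories, and view $\D(\K)$ inside $\D(\A)$. A smashing subcategory $\Srm\subseteq\D(\B)$ is generated by a set, namely the acyclizations of the compact objects. Let $\Srm'\subseteq\D(\A)$ be the localizing subcategory generated by $F\Srm$. Its right orthogonal is the preimage of $\Srm^\perp$ under the right adjoint of $F$, which preserves coproducts. So $\Srm'$ is smashing.

By hypothesis $\Srm'$ is generated by compact objects, and these lie in $\K$. Their images under $G$ are compact and generate $GF\Srm$. Since $GF$ is an equivalence, $\Srm$ is generated by compact objects.
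\end{proof}

\begin{corollary}\label{cor:nakayama}
The telescope conjecture fails for $\D(kA_N/\rad^r)$ whenever $r\ge3$ and $N\ge12(r-1)$. For $kA_{24}/\rad^3$ there is a non-zero smashing subcategory with no non-zero compact object.
\end{corollary}
\begin{proof}
Ladkani~\cite[Corollary~1.2]{Ladkani} proved that $kA_{mn}/\rad^{m+1}$ is derived equivalent to $kA_m\otimes kA_n$. Take $m=r-1$ and $n=12$, and note that an algebra dominates each of its corner algebras $eAe$.
\end{proof}

Recall that $\D(RQ)$ satisfies the telescope conjecture for every commutative noetherian ring $R$ and every Dynkin quiver $Q$ \cite[Corollary~5.10]{AS}. The next result shows how little of this survives for other coefficients.

\begin{theorem}\label{thm:converse}
Let $k$ be algebraically closed. Consider the property of $\A$ that the telescope conjecture holds for $\D(\A\otimes kQ)$ for every Dynkin quiver $Q$.
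\begin{enumerate}
\item A finite dimensional algebra with this property is Morita equivalent to a product of local algebras. An algebra of finite global dimension has it if and only if it is semisimple.
\item If $k$ has characteristic $p>0$, the group algebra of a finite group has it if and only if the group is $p$-nilpotent.
\item If $X$ is a projective variety of positive dimension, then $\Perf X$ does not have it.
\end{enumerate}
In each case of failure one can take $Q=A_{12}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ladder} and Lemma~\ref{lem:dominate}, the property fails whenever $\A$ dominates $kA_2$.

(1) Present the basic algebra by a quiver with admissible relations. An arrow between distinct vertices defines a functor from $kA_2$. Killing all other vertices and arrows defines a retraction. If there is no such arrow, the basic algebra is a product of local algebras. A local finite dimensional algebra of finite global dimension is semisimple, and semisimple algebras have the property by \cite{KS}.

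(2) We use two standard facts. A group is $p$-nilpotent if and only if its principal block has only one simple module. In that case every block is Morita equivalent to the group algebra of a $p$-group. So by (1) it remains to treat a $p$-group $P$.

The category $\D(kP)$ acts on $\D(kP\otimes kQ)$ by the diagonal tensor product, and $k$ and $kP$ generate the same localizing subcategory of $\D(kP)$. So any object $Y$ generates the same localizing subcategory as $kP\otimes Y$. The latter is induced from an object of $\D(kQ)$, and hence is a coproduct of compact objects. Thus every localizing subcategory is generated by compact objects.

(3) Choose $m$ such that $\mathcal O(m)$ has sections and no higher cohomology. Let $Z$ consist of $h^0(\mathcal O(m))-1$ general points, so that $H^*(I_Z(m))$ is spanned by a single section $s$. Choose distinct smooth points $x$ and $y$ at which $s$ does not vanish. Let $F$ send the map between the two indecomposable projective $kA_2$-modules to $\mathcal O\to\mathcal O_x$, and let
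\[G(E)=\bigl(\mathrm R\Gamma(E\otimes^{\mathrm L}I_Z(m))\to\mathrm R\Gamma(E\otimes^{\mathrm L}\mathcal O_y)\bigr).\]
Then $G$ sends $\mathcal O\to\mathcal O_x$ to a non-zero map from $(k\xrightarrow{\sim}k)$ to $(k\to0)$. So $GF$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:pairs}
Let $k$ be algebraically closed, and let $Q$ and $Q'$ be connected acyclic quivers with at least two vertices. If the telescope conjecture holds for $\D(kQ\otimes kQ')$, then each of them is Dynkin or Euclidean and has at most thirteen vertices.
\end{corollary}
\begin{proof}
We have just seen that $kQ$ dominates $kA_2$. By symmetry it suffices to show that $kQ'$ dominates $kA_{12}$ when $Q'$ is wild or has at least fourteen vertices. A Dynkin or Euclidean quiver of that size has a full subquiver of type $A_{12}$, and the orientation does not affect the derived category.

If $Q'$ is wild, then $kQ'$ is strictly wild, so there is a fully faithful exact functor from the finite dimensional $kA_{12}$-modules to the finite dimensional $kQ'$-modules. The images $E_1,\dots,E_{12}$ of the simple modules form a semibrick, with $\End(E_i)=k$ and $\Ext^1(E_i,E_{i+1})\neq0$. The derived endomorphism algebra of $\bigoplus E_i$ has cohomology $k^{12}$ in degree $0$, some bimodule $V$ in degree $1$, and nothing else. For degree reasons its strictly unital minimal model is the square zero extension $k^{12}\oplus V[-1]$.

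Choosing a line in each $\Ext^1(E_i,E_{i+1})$ exhibits the corresponding algebra for $kA_{12}$ as a retract. So we may take $\K$ to be the thick subcategory generated by the $E_i$.
\end{proof}

We do not claim that twelve is optimal. For $n\le4$ the algebra $kA_2\otimes kA_n$ is derived equivalent to a path algebra of type $A_2$, $D_4$, $E_6$, or $E_8$, and so satisfies the telescope conjecture. Corollary~\ref{cor:bricks} turns the remaining cases into a question about finite dimensional complexes.

\begin{question}
What is the smallest $n$ for which the telescope conjecture fails for $\D(kA_2\otimes kA_n)$?
\end{question}

\end{document}
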